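\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{THM}{Theorem}[section]
\newtheorem{COROL}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{REM}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\O{\mathcal{O}}

\begin{document}

\title[Expansion of the implicit discretization error]{A proof without induction of the expansion of the implicit discretization error in stochastic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frikha and Huang \cite{FH} that the target of a discretized stochastic approximation algorithm has an expansion, to any order, in powers of the discretization step. This theorem underlies Richardson--Romberg extrapolation for such algorithms. The proof uses Taylor's formula once, together with the fact that an injective endomorphism of a finite-dimensional space is onto. It needs no induction on the order, no stability estimate and no implicit function theorem. The assumptions and the conclusion are those of \cite{FH}.
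\end{abstract}

\maketitle

\section{Statement of the Problem}

The purpose of this note is to simplify the analysis of the bias of stochastic approximation (SA) algorithms whose innovation has to be discretized. These algorithms go back to Robbins and Monro \cite{RM}. They search for a zero $\theta^*$ of a mean field $h(\theta)=\E[H(\theta,U)]$, where $H:\R^d\times\R^q\to\R^d$ and $U$ is a random vector in $\R^q$. Often one can only sample an approximation $U^n$ of $U$, such as the terminal value of an Euler scheme with $n$ steps. One then runs
\[
\theta^n_{m+1}=\theta^n_m-\gamma_{m+1}H\big(\theta^n_m,(U^n)^{m+1}\big),\qquad m\ge 0,
\]
with steps $\gamma_m>0$ and independent copies $(U^n)^m$ of $U^n$. The target of this scheme is a zero $\theta^{*,n}$ of $h^n(\theta):=\E[H(\theta,U^n)]$. After $M$ iterations, the error $\theta^*-\theta^n_M$ is the sum of two terms:
\begin{itemize}
\item[-] the \emph{implicit discretization error} $\theta^*-\theta^{*,n}$, which is deterministic and is the subject of this note;
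\item[-] the \emph{statistical error} $\theta^{*,n}-\theta^n_M$, for which we refer to \cite{Fr,FH}.
\end{itemize}

For Euler schemes, expansions of the weak error $h-h^n$ originate in the work of Talay and Tubaro \cite{TT}, and Pag\`es \cite{Pa} studied their use for multi-step extrapolation. Frikha \cite{Fr} showed that a weak error of order $n^{-\alpha}$, $\alpha>0$, passes from $h^n$ to its zero. The main theorem of Frikha and Huang \cite[Theorem 2.1]{FH} states that a whole expansion in powers of $n^{-\alpha}$ does so. Their proof is a bootstrap which gains one order at a time, and we know of no other published proof of this statement.

We obtain all the orders at once. Taylor's formula turns the equation $h^n(\theta^{*,n})=0$ into an approximate polynomial relation $P(t,x)\approx0$ between $t=n^{-\alpha}$ and $x=\theta^{*,n}-\theta^*$. A dimension count then gives a polynomial $G$ which recovers $x$ from $t$ and $P(t,x)$, up to terms of high degree. The expansion is $G(t,0)$.

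The ingredients are classical. Replacing an equation by its Taylor polynomial is a standard step for estimating equations in statistics; see Bhattacharya and Ghosh \cite{BG}, who then apply the implicit function theorem. The existence of $G$ is the formal inverse function theorem at finite order, which is usually proved by a recursion, as in \cite[Appendix A.1]{BLM}. The linear operator that we use instead is a truncated Carleman matrix \cite{Ca}. Its triangular structure and its use for inverting power series are well known, see e.g.\ \cite{Be} and \cite[Section II]{Kh}. Our contribution is only the resulting proof of the theorem, and none of these results is assumed in it.

Section \ref{sec:main} contains the theorem, its proof, its consequence for extrapolation and a comparison with earlier arguments. Section \ref{sec:app} works out the polynomial $G$ for a quantile.

\section{Main results}\label{sec:main}

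We first prove the expansion and then derive from it the bias of the extrapolated target. Throughout, $\alpha>0$ is fixed, $h(\theta^*)=0$ and $h^n(\theta^{*,n})=0$. If $A$ is an $l$-linear map, $Ax^{(l)}$ stands for $A(x,\dots,x)$.

\subsection{Expansion of the implicit discretization error}

For $p\in\N^*$, the assumptions \textbf{[H-p]} of \cite{FH} are as follows.
\begin{enumerate}
\item For every $\theta\in\R^d$, there are vectors $\Lambda^0_j(\theta)$ such that
\[
h(\theta)-h^n(\theta)=\sum_{j=1}^{p}\Lambda^0_j(\theta)\,n^{-\alpha j}+o(n^{-\alpha p}).
\]
\item The maps $h$ and $h^n$ belong to $\mathcal C^p(\R^d,\R^d)$. For $1\le l\le p-1$ and $\theta\in\R^d$, there are $l$-linear maps $\Lambda^l_j(\theta)$ such that
\[
D^lh^n(\theta)-D^lh(\theta)=\sum_{j=1}^{p-l}\Lambda^l_j(\theta)\,n^{-\alpha j}+o(n^{-\alpha(p-l)}).
\]
\item For $1\le l\le p$, $D^lh^n\to D^lh$ locally uniformly.
\item The matrix $Dh(\theta^*)$ is invertible.
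\end{enumerate}

\begin{THM}[{\cite[Theorem 2.1]{FH}}]\label{thm}
Let $p\in\N^*$. If \textbf{[H-p]} holds and $\theta^{*,n}\to\theta^*$, then there are $C_1,\dots,C_p\in\R^d$ such that, as $n\to+\infty$,
\[
\theta^{*,n}-\theta^*=\frac{C_1}{n^{\alpha}}+\cdots+\frac{C_p}{n^{\alpha p}}+o\Big(\frac1{n^{\alpha p}}\Big).
\]
\end{THM}

\begin{proof}
Put $t_n=n^{-\alpha}$, $x_n=\theta^{*,n}-\theta^*$ and $z_n=(t_n,x_n)$, so that $z_n\to0$ in $\R^{1+d}$.

\smallskip
\emph{Step 1: Taylor's formula.} By (3) and the continuity of $D^ph$, we have $D^ph^n=D^ph(\theta^*)+o(1)$ uniformly on the segment $[\theta^*,\theta^{*,n}]$. Hence
\[
0=h^n(\theta^*+x_n)=\sum_{l=0}^{p-1}\frac1{l!}D^lh^n(\theta^*)x_n^{(l)}+\frac1{p!}D^ph(\theta^*)x_n^{(p)}+o(|x_n|^p).
\]
By (1) and (2), each $D^lh^n(\theta^*)$ in the sum is a polynomial in $t_n$ up to $o(t_n^{p-l})$. Since $t_n^{p-l}|x_n|^l\le|z_n|^p$, we get
\begin{equation}\label{eq:P}
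P(z_n)=o(|z_n|^p),
\end{equation}
where $P:\R^{1+d}\to\R^d$ is a polynomial map, independent of $n$, of the form
\[
P(t,x)=Dh(\theta^*)x-\Lambda^0_1(\theta^*)t+\text{terms of degree at least }2.
\]

\smallskip
\emph{Step 2: a dimension count.} The map $\Phi(t,x)=(t,P(t,x))$ vanishes at $0$, and its linear part $L$ is invertible by (4). Let $E$ be the finite-dimensional space of polynomial maps $\R^{1+d}\to\R^d$ of total degree at most $p$. Define a linear map $T:E\to E$ by letting $TG$ be $G\circ\Phi$ with its terms of degree greater than $p$ deleted. If $G\ne0$ has lowest nonzero homogeneous part $G_k$, then the part of degree $k$ of $TG$ is $G_k\circ L\neq0$. So $T$ is injective, and therefore onto. In particular the map $(t,x)\mapsto x$ equals $TG$ for some $G\in E$, that is,
\begin{equation}\label{eq:G}
x=G\big(t,P(t,x)\big)+\O\big(|(t,x)|^{p+1}\big)\qquad\text{as }(t,x)\to0.
\end{equation}
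Taking $(t,x)=0$ gives $G(0,0)=0$, so we may write $G(t,0)=C_1t+\dots+C_pt^p$.

\smallskip
\emph{Step 3: evaluation at $z_n$.} The polynomial $G$ is Lipschitz near $0$, so \eqref{eq:P} and \eqref{eq:G} give
\[
x_n=G(t_n,0)+o(|z_n|^p)=C_1t_n+\dots+C_pt_n^p+o(|z_n|^p).
\]
In particular $|z_n|\le t_n+|x_n|\le\O(t_n)+o(|z_n|)$. Thus $|z_n|=\O(t_n)$, and the remainder above is $o(t_n^p)$.
\end{proof}

\begin{REM}[The coefficients]
Let $Q(t)=G(t,0)$. By \eqref{eq:P} and the theorem, $P(t_n,Q(t_n))=o(t_n^p)$, so the polynomial $P(t,Q(t))$ has no term of degree at most $p$. Its terms in $t$ and, if $p\ge2$, in $t^2$ give
\[
C_1=Dh^{-1}\Lambda^0_1,\qquad
C_2=Dh^{-1}\Big(\Lambda^0_2-\Lambda^1_1C_1-\tfrac12D^2h\,C_1^{(2)}\Big),
\]
with all functions evaluated at $\theta^*$. The first formula is \cite[Proposition 2.2]{FH}.
\end{REM}

\begin{REM}[Weaker assumptions]
The proof uses the expansions in (1) and (2) only at $\theta^*$, and (3) only for $l=p$ and near $\theta^*$. The point $\theta^{*,n}$ need not be an exact zero, since $h^n(\theta^{*,n})=o(n^{-\alpha p})$ still gives \eqref{eq:P}.

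The parameter may also be a vector. Let $t_n\to0$ in $\R^m\setminus\{0\}$, and replace the expansions in (1) and (2) by
\[
D^lh^n(\theta^*)=A_l(t_n)+o(|t_n|^{p-l}),\qquad 0\le l\le p-1,
\]
for polynomials $A_l$ with $A_l(0)=D^lh(\theta^*)$. The same three steps, carried out in $\R^{m+d}$, give $\theta^{*,n}-\theta^*=G(t_n,0)+o(|t_n|^p)$. This covers schemes with several discretization parameters, or logarithmic terms such as $t_n=(n^{-1},n^{-1}\log n)$.
\end{REM}

\subsection{Multi-step Richardson--Romberg extrapolation of the target}

For completeness we recall how the theorem is used in \cite{FH}. Given $R\ge2$, consider the weights of \cite{Pa,FH},
\[
w_r=\prod_{1\le j\le R,\ j\ne r}\frac{r^\alpha}{r^\alpha-j^\alpha},\qquad 1\le r\le R.
\]

\begin{COROL}
If \textbf{[H-R]} holds and $\theta^{*,n}\to\theta^*$, then
\[
\sum_{r=1}^Rw_r\,\theta^{*,rn}=\theta^*+\frac{(-1)^{R-1}}{(R!)^\alpha}\,\frac{C_R}{n^{\alpha R}}+o\Big(\frac1{n^{\alpha R}}\Big).
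\]
\end{COROL}

\begin{proof}
The $w_r$ are the values at $0$ of the Lagrange basis polynomials for the nodes $s_r=r^{-\alpha}$. Hence $\sum_rw_r\pi(s_r)=\pi(0)$ for every polynomial $\pi$ of degree less than $R$. Taking $\pi(s)=s^k$ for $k<R$, and then $\pi(s)=s^R-\prod_r(s-s_r)$, we find
\[
\sum_rw_r=1,\qquad \sum_rw_rs_r^k=0\quad(1\le k<R),\qquad \sum_rw_rs_r^R=\frac{(-1)^{R-1}}{(R!)^\alpha}.
\]
By Theorem \ref{thm}, $\theta^{*,rn}=\theta^*+\sum_{k=1}^RC_ks_r^kn^{-\alpha k}+o(n^{-\alpha R})$ for each $r$. Multiply by $w_r$ and sum over $r$.
\end{proof}

\subsection{Comparison with earlier arguments}

The proof in \cite{FH} starts with a separate first order result, obtained by inverting an averaged Jacobian of $h^n$. It then proceeds by induction. At each order $k$ it expands $h^n$ again, substitutes the expansion of order $k-1$ into every multilinear term, develops the products in coordinates and checks the order of each remainder. Step 1 above is the same kind of Taylor expansion, made only once. Steps 2 and 3 replace all the rest, and the first order bound comes out in the last line.

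Two classical methods could also be adapted to the problem. The method of Stetter \cite{St} constructs a formal solution order by order (see also \cite{Ni} for this recursion), and then compares it with the true solution through a stability estimate. Alternatively, in the spirit of \cite{BG}, one can apply the implicit function theorem to $P$, or the inverse function theorem to $\Phi$. This rests on the existence and the higher regularity of a local solution, which must then be expanded in its turn.

Neither is needed here, because no equation has to be solved: the zero $\theta^{*,n}$ is given. Identity \eqref{eq:G} holds at every point near the origin, so it applies to $z_n$ directly. It supplies both the coefficients and the control of the remainder, and its proof is linear algebra.

\section{Application: the quantile at second order}\label{sec:app}

Let $F$ and $F^n$ be the distribution functions of a real random variable and of its approximation. Their quantiles at level $\ell\in(0,1)$ are zeros of $h=F-\ell$ and $h^n=F^n-\ell$. Suppose that $\theta^{*,n}\to\theta^*$ and that \textbf{[H-2]} holds with $\alpha=1$. We take these assumptions as given; for Euler schemes they are the subject of \cite[Section 3]{FH}. Write $f=F'(\theta^*)>0$, $f'=F''(\theta^*)$, and
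\[
(F-F^n)(\theta^*)=\frac an+\frac b{n^2}+o(n^{-2}),\qquad (F^n-F)'(\theta^*)=\frac cn+o(n^{-1}).
\]
The polynomials of Steps 1 and 2 are
\begin{align*}
P(t,x)&=fx-at-bt^2+ctx+\tfrac12f'x^2,\\
G(t,y)&=u+\frac{bt^2-ctu-\frac12f'u^2}{f},\qquad\text{where } u=\frac{y+at}{f}.
\end{align*}
Indeed, for $y=P(t,x)$ we have $u=x-(bt^2-ctx-\frac12f'x^2)/f$, and substituting this in $G$ gives $x$ up to terms of degree at least $3$. Setting $y=0$ yields an expansion of the familiar Cornish--Fisher type:
\[
\theta^{*,n}-\theta^*=\frac{a}{f}\,\frac1n+\Big(\frac bf-\frac{ac}{f^2}-\frac{a^2f'}{2f^3}\Big)\frac1{n^2}+o\Big(\frac1{n^2}\Big).
\]

\end{document}
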